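\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Pbit}{P_{\mathrm{bit}}}
\newcommand{\Pblock}{P_{\mathrm{block}}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Submodularity, Reed-Muller codes and Shannon capacity]{Entropy submodularity, Reed-Muller codes and Shannon capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, Abbe, Sandon, Shashkov and Viazovska proved a polarization inequality for the layer entropies of Reed-Muller codes of length $2^m$, and deduced that the bit-error probability below capacity is $2^{-\Omega(\sqrt m)}$. Their proof combines the polynomial Freiman-Ruzsa theorem, an orbit localization lemma, a monotonicity theorem, a random walk and a list decoder. This paper gives a short self-contained proof of their whole theorem, with better bounds. The Freiman-Ruzsa inequality that is needed is proved directly, by minimizing over a single random variable with side information. Orbit localization is replaced by the fact that an invariant submodular function has an invariant minimizer. The error bound comes from applying Shearer's entropy argument to a majority vote of Abbe and Sandon. It takes the form $\exp(-2^{\Omega(\sqrt m)})$, so that a union bound also gives vanishing block-error probability.
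\end{abstract}

\maketitle

\section{Coding problem}

The binary symmetric channel with parameter $\delta\in[0,\frac12)$ turns a word $X\in\F_2^n$ into $Y=X+Z$, where $Z$ is independent of $X$ and has i.i.d.\ $Ber(\delta)$ coordinates. Shannon \cite{Shannon} showed that its capacity is $1-H(\delta)$, where $H(\delta)$ is the binary entropy function. All entropies in this paper are in bits.

Let $X$ be uniform on a linear code. Two measures of error are of interest.
\begin{itemize}
\item The \textbf{\textit{bit-error probability}} $\Pbit$ is the maximum over $i$ of the error probability of the best estimator of $X_i$ from $Y$.
\item The \textbf{\textit{block-error probability}} $\Pblock$ is the error probability of the best estimator of $X$ from $Y$.
\end{itemize}
A family of codes achieves capacity in the \emph{weak} sense if $\Pbit\to0$ whenever the rate stays below capacity by a fixed margin. It does so in the \emph{strong} sense if the same is true of $\Pblock$.

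\section{Reed-Muller codes}

A word of length $2^m$ is a function $F:\F_2^m\to\F_2$, and we identify it with its multilinear polynomial in $x_1,\dots,x_m$. Write $x_I=\prod_{i\in I}x_i$. The parts of $F$ made of the monomials of degree equal to $r$, at most $r$ and greater than $r$ are denoted $F_r$, $F_{\le r}$ and $F_{>r}$. The value of $F$ at a point $x$ is denoted $F(x)$.

\begin{definition}
The Reed-Muller code $RM(m,r)$ is the space of functions on $\F_2^m$ of degree at most $r$. Its rate is $R(m,r)=2^{-m}\sum_{i\le r}\binom mi$.
\end{definition}

Composing with an affine map does not increase the degree. In particular, the code is invariant under translations of $\F_2^m$, so all of its bits have the same error probability.

\begin{definition}
Let $U$ be a uniformly random function on $\F_2^m$, independent of the noise $Z$. The layer entropies are
\[
a_{m,r}=H(U_{\le r}\mid U+Z,\,U_{>r}),\qquad f_{m,r}=H(U_r\mid U+Z,\,U_{>r}).
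\]
With $a_{m,-1}=0$, the chain rule gives $f_{m,r}=a_{m,r}-a_{m,r-1}$.
\end{definition}

\section{Main result}

We prove the following form of the main theorem of Abbe, Sandon, Shashkov and Viazovska \cite[Theorem 3.1]{ASSV}.

\begin{theorem}\label{main}
Let $\delta\in[0,\frac12)$, $m\ge1$ and $0\le r\le m$. Let $\gamma=1-H(\delta)-R(m,r)$ be the gap to capacity.
\begin{enumerate}
\item {\bf (Layer polarization inequality)} Whatever the sign of $\gamma$,
\[
a_{m+1,r}\le a_{m,r}+a_{m,r-1}-\frac1{10}\min\left(f_{m,r},\,\binom mr-f_{m,r}\right).
\]
\item {\bf (Layer entropy bound)} If $\gamma>0$, then
\[
a_{m,r}\le 2^{m+1}\exp\left(-\frac{\gamma^2}{32}\,2^{\gamma\sqrt m/2}\right).
\]
\item {\bf (Weak capacity)} If $\gamma>0$, then $RM(m,r)$ satisfies
\[
\Pbit\le\exp\left(-\frac{\gamma^2}{16}\,2^{\gamma\sqrt m/2}\right).
\]
\end{enumerate}
\end{theorem}

In \cite{ASSV} the constant in (1) is $\frac1{140}$. Parts (2) and (3) are stated there for a sequence $r_m$ with $\limsup R(m,r_m)<1-H(\delta)$, with the bounds $a_{m,r_m}\le2^m2^{-2c\sqrt m}$ and $\Pbit\le2^{-c\sqrt m}$ for some $c>0$ and all large $m$. Along such a sequence $\gamma$ is eventually bounded below by a positive constant, so Theorem \ref{main} gives these bounds for every $c>0$.

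\begin{remark}
The display in \cite[Theorem 3.1(1)]{ASSV} has $r+1$ in place of $r$ everywhere except in the binomial coefficient. This is a misprint. The inequality proved in \cite[Section 6.1.4]{ASSV} is indexed as in (1), and for $m=2$, $r=1$, $\delta\to\frac12$ the display would give $7\le4+3-\frac1{140}$. For $r\le r_m$ and large $m$, the display as printed also follows from Theorem \ref{main}. Indeed $f_{m,r+1}\le a_{m,r_m+1}\to0$ by (2), so the minimum equals $f_{m,r+1}$ with either binomial coefficient.
\end{remark}

\subsection{Additive combinatorics result: doubling under irreducible symmetry}

Part (1) is a special case of an inequality that does not involve codes. For a subspace $G\subseteq V$, write $S\bmod G$ for the image of $S\in V$ in $V/G$.

\begin{theorem}\label{doubling}
Let $V$ be an $N$-dimensional vector space over $\F_2$. Let $\Gamma$ be a set of invertible linear maps of $V$ whose only common invariant subspaces are $\{0\}$ and $V$. Let $(S,A)$ be a pair of random variables, with $S$ valued in $V$, such that
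\[
H(S\bmod\pi G\mid A)=H(S\bmod G\mid A)
\]
for every $\pi\in\Gamma$ and every subspace $G$. If $(S',A')$ is an independent copy of $(S,A)$, then
\[
H(S+S'\mid A,A')-H(S\mid A)\ge\frac1{10}\min\big(H(S\mid A),\,N-H(S\mid A)\big).
\]
\end{theorem}

\section{Related literature}

Reed-Muller codes were shown to achieve capacity on erasure channels in \cite{KKMPSU}. On general symmetric channels, the weak sense is due to Reeves and Pfister \cite{RP} and the strong sense to Abbe and Sandon \cite{AS}. The present proof draws on four lines of work.

\begin{itemize}
\item {\it Polarization:} the transforms of Section \ref{sources} are those of Ar\i kan \cite{Arikan}, which Abbe and Ye \cite{AY} applied to Reed-Muller codes. The only earlier proof of part (1) that we know is that of \cite{ASSV}. From it we keep the reduction of (1) to a doubling inequality, the idea of comparing a layer with a subspace, and the two symmetry facts of Lemma \ref{symmetry}. That paper goes from (1) to (2) by a monotonicity theorem of \cite{AY} and a random walk, and from (2) to (3) by list decoding. Here (3) is proved directly and (2) follows from it.

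\item {\it Entropic Freiman-Ruzsa theorem:} Gowers, Green, Manners and Tao \cite{GGMT} proved this theorem, and \cite{ASSV} quotes it. Theorem \ref{pfr} is a conditional form of it, with the constant that Liao \cite{Liao} obtained in the unconditional case. The strategy of our proof is that of \cite{GGMT}: a penalized minimizer, sums and fibres, and an endgame based on the entropic Balog-Szemer\'edi-Gowers lemma \cite{Tao}. The proofs in \cite{GGMT,Liao} minimize over pairs of distributions, and must track several kinds of sums, fibres and mutual informations. We minimize over one variable with side information, so that all copies are exchangeable and three comparisons suffice. The four-copy inequality that we use, Lemma \ref{four}, appears for finite side information in work of Park \cite[Lemmas 6.1 and 6.3]{Park}. There it is used together with the theorem of \cite{GGMT}, and here it is used to prove that theorem. Compactness of the space of posterior laws is a familiar tool in polarization; see Nasser \cite{Nasser}.

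\item {\it Almost invariant subspaces:} the orbit localization lemma of \cite{ASSV} finds an invariant subspace near an almost invariant one, as do results of Wagner \cite{Wagner} and of Kazhdan and Polishchuk \cite{KP}. We need no such result, because our subspace can be chosen exactly invariant. The argument is the classical one behind the Harder-Narasimhan filtration \cite{HN}.

\item {\it Boosting:} the shortest earlier proofs of weak capacity that we know are the camellia argument of Abbe and Sandon \cite{camellia} and the recursion of Pfister and Reeves \cite{PR}. Neither addresses part (1). Our weak estimator (Lemma \ref{weak}) and the vote over subspaces are taken from \cite{camellia}, where the vote is analyzed by a Fourier expansion and Chebyshev's inequality. We use instead the tail bound of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}, a relative of the inequalities of Shearer \cite{CGFS} and Finner \cite{Finner}. This is shorter and gains an exponential. We have not seen this bound applied to the vote before.
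\end{itemize}

The contributions of this paper are thus: (1) the minimization over a single variable with side information; (2) the choice of an invariant subspace by submodularity; (3) the exponential tail bound for the vote. No result from the works above is assumed. Besides one compactness argument, the proofs use only textbook facts: the chain rule, data processing, convexity, and the inequalities of Fano and Pinsker.

\section{Set-up for the proof of Theorem \ref{main}}

\subsection{Compact notation}

The layer entropies depend on the noise alone:
\begin{equation}\label{compact}
a_{m,r}=H(Z_{\le r}\mid Z_{>r})=H(Z)-H(Z_{>r}),\qquad f_{m,r}=H(Z_r\mid Z_{>r}).
\end{equation}
Indeed, once $U+Z$ is known, each coefficient of $U$ is equivalent to the same coefficient of $Z$, and $U+Z$ is independent of $Z$. Moreover $X=U_{\le r}$ is uniform on $RM(m,r)$, and $U_{>r}$ is independent of $(X,Z)$. Hence
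\begin{equation}\label{equivocation}
a_{m,r}=H(X\mid X+Z).
\end{equation}

We use submodularity of entropy in the following form. If $C$ is a function of $C_1$ and also a function of $C_2$, then
\begin{equation}\label{submod}
H(C_1,C_2)+H(C)\le H(C_1)+H(C_2).
\end{equation}
This restates $I(C_1;C_2\mid C)\ge0$. It remains true when every term is conditioned on a further variable.

\subsection{Sources and doubling}\label{sources}

Fix a finite vector space $V$ over $\F_2$.

\begin{definition}
A \emph{source} $\Tc=(T\mid B)$ is a $V$-valued random variable $T$ together with side information $B$, valued in a standard Borel space. Its entropy is $H(\Tc)=H(T\mid B)$. Its \emph{fibre} is the conditional law of $T$ given $B$, which is a random distribution on $V$. The sum of $\Sc=(S\mid A)$ and $\Tc$ is $\Sc+\Tc=(S+T\mid A,B)$, where $(S,A)$ and $(T,B)$ are taken independent.
\end{definition}

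A distribution on $V$ is regarded as a source with constant side information.

\begin{definition}
Let $(T',B')$ be an independent copy of $(T,B)$. The \emph{polar transforms} and the \emph{doubling} of $\Tc$ are
\begin{gather*}
\Tc^-=(T+T'\mid B,B'),\qquad \Tc^+=(T\mid T+T',B,B'),\\
d(\Tc)=I(T';T+T'\mid B,B')\ge0.
\end{gather*}
\end{definition}

Expanding the mutual information in its two ways gives
\begin{equation}\label{polar}
H(\Tc^-)=H(\Tc)+d(\Tc),\qquad H(\Tc^+)=H(\Tc)-d(\Tc).
\end{equation}
Write $\Tc^{+-}=(\Tc^+)^-$ and $\Tc^{-+}=(\Tc^-)^+$. The next lemma says that if neither transform lowers the doubling by much, then the fibre of $\Tc^{+-}$ has small doubling.

\begin{lemma}[Four-copy inequality \cite{GGMT,Park}]\label{four}
The fibre $p$ of $\Tc^{+-}$ satisfies
\[
\E\,d(p)\le3\big(2d(\Tc)-d(\Tc^+)-d(\Tc^-)\big).
\]
\end{lemma}

\begin{proof}
Take four independent copies $(T_i,B_i)$ of $(T,B)$. Put $T_{ij}=T_i+T_j$ and
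\[
\Sigma=(T_1+T_2+T_3+T_4,\,B_1,B_2,B_3,B_4).
\]
Pairing the copies as $\{1,2\},\{3,4\}$ shows that $\Tc^{-+}=(T_{12}\mid\Sigma)$. Pairing them as $\{1,3\},\{2,4\}$ shows that $\Tc^{+-}=(T_{12}\mid T_{13},\Sigma)$. Call the entropies of these two sources $h$ and $h'$. By \eqref{polar},
\[
h-h'=2d(\Tc)-d(\Tc^+)-d(\Tc^-).
\]
The copies are exchangeable, so $T_{13}$ and $T_{23}$ also have entropy $h$ given $\Sigma$. In characteristic two, $T_{23}=T_{12}+T_{13}$.

Let $T'_{12}$ be a conditionally independent copy of $T_{12}$ given $(T_{13},\Sigma)$, and put $T'_{23}=T'_{12}+T_{13}$. Each of the pairs $(T_{12},T'_{12})$ and $(T_{23},T'_{23})$ determines $T_{12}+T'_{12}$ and has entropy at most $2h$ given $\Sigma$. Together the pairs are equivalent to $(T_{13},T_{12},T'_{12})$, which has entropy $h+2h'$ given $\Sigma$. So \eqref{submod} yields $H(T_{12}+T'_{12}\mid\Sigma)\le3h-2h'$, and
\[
\E\,d(p)=H(T_{12}+T'_{12}\mid T_{13},\Sigma)-h'\le3(h-h').\qedhere
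\]
\end{proof}

\subsection{Freiman-Ruzsa inequality for sources}

\begin{theorem}\label{pfr}
For every source $\Sc=(S\mid A)$ there is a subspace $G\subseteq V$ such that
\[
\Phi(G):=2H(S\bmod G\mid A)+\dim G-H(S\mid A)\le10\,d(\Sc).
\]
\end{theorem}

\begin{proof}
For a source $\Tc=(T\mid B)$, define
\[
D(\Tc)=2H(\Sc+\Tc)-H(\Sc)-H(\Tc),\qquad \tau(\Tc)=8d(\Tc)+D(\Tc).
\]
Thus $D$ is twice the conditional Ruzsa distance to $\Sc$, and $\tau(\Sc)=10d(\Sc)$. Note that $D(\Tc)$ is the expected value of $D$ at the fibre of $\Tc$.

\textbf{Cost of a transform.} We claim that
\begin{equation}\label{cost}
D(\Tc^\pm)\le D(\Tc)+d(\Tc).
\end{equation}
Conditioning reduces entropy, so $H(\Sc+\Tc^+)\le H(\Sc+\Tc)$. Data processing gives the Kaimanovich-Vershik inequality \cite{KV}:
\[
H(\Sc+\Tc^-)-H(\Sc+\Tc)=I(T';S+T+T'\mid A,B,B')\le d(\Tc).
\]
Together with \eqref{polar}, these two bounds prove \eqref{cost}.

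\textbf{Existence of a minimizer.} If two sources have independent fibres $p$ and $q$, then their entropies are $\E H(p)$ and $\E H(q)$, and their sum has entropy $\E H(p*q)$. So $\tau(\Tc)$ is a weakly continuous function of the law of the fibre of $\Tc$. This law can be any Borel probability measure on the simplex of distributions on $V$: draw $B$ from the measure, then draw $T$ from $B$. These measures form a weakly compact set, so $\tau$ attains its minimum. From now on $\Tc$ is a minimizer, $d=d(\Tc)$ and $d^\pm=d(\Tc^\pm)$.

\textbf{Three comparisons.} By \eqref{cost}, the two inequalities $\tau(\Tc)\le\tau(\Tc^\pm)$ imply
\[
d^+\ge\tfrac78d,\qquad d^-\ge\tfrac78d.
\]
Let $p$ be the fibre of $\Tc^{+-}$. Lemma \ref{four} and two applications of \eqref{cost} give
\begin{equation}\label{fibre}
\E\,d(p)\le3(2d-d^+-d^-),\qquad \E\,D(p)\le D(\Tc)+d+d^+.
\end{equation}
Since $\tau(\Tc)\le\E\,\tau(p)$, we obtain $8d\le24(2d-d^+-d^-)+d+d^+$. Therefore
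\[
41d\ge23d^++24d^-\ge47\cdot\tfrac78d=\big(41+\tfrac18\big)d,
\]
which forces $d=d^+=d^-=0$.

\textbf{Conclusion.} By \eqref{fibre} there is now a distribution $p$ with $d(p)=0$ and
\[
D(p)\le D(\Tc)=\tau(\Tc)\le\tau(\Sc)=10d(\Sc).
\]
The equality $d(p)=0$ says that the sum of two independent samples of $p$ is independent of the second sample. Hence the translates of $p$ by the points of its support all coincide. The support therefore lies in one coset of the subspace $G=\{v:p(\cdot+v)=p\}$, and $p$ is uniform on that coset. It follows that $H(p)=\dim G$ and $H(\Sc+p)=H(S\bmod G\mid A)+\dim G$. Thus $\Phi(G)=D(p)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The first subsection proves Theorem \ref{doubling} and applies it to one layer of the noise, which gives part (1). The second proves parts (3) and (2). It needs nothing from Section 5 except \eqref{equivocation}, and can be read on its own.

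\subsection{Proof of Theorem \ref{main} (1)}

\subsubsection{An invariant minimizer}

\begin{proof}[Proof of Theorem \ref{doubling}]
Let $\Phi$ be as in Theorem \ref{pfr}, and let $G,G'$ be subspaces. Each of $S\bmod G$ and $S\bmod G'$ determines $S\bmod(G+G')$, and together they are equivalent to $S\bmod(G\cap G')$. By \eqref{submod} and the dimension formula,
\[
\Phi(G\cap G')+\Phi(G+G')\le\Phi(G)+\Phi(G').
\]
So the sum of two minimizers of $\Phi$ is a minimizer, and the same is then true of the sum $G^\star$ of all minimizers. Each $\pi\in\Gamma$ preserves $\Phi$, so it permutes the minimizers and $\pi G^\star=G^\star$. Hence $G^\star$ is $\{0\}$ or $V$, and
\[
\min_G\Phi(G)=\min\big(\Phi(\{0\}),\Phi(V)\big)=\min\big(H(S\mid A),\,N-H(S\mid A)\big).
\]
By Theorem \ref{pfr} this is at most $10d(\Sc)$, where $\Sc=(S\mid A)$. In view of \eqref{polar}, this is the claimed inequality.
\end{proof}

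\subsubsection{Symmetries of a layer}

Let $V$ be the span of the monomials of degree $r$, so that $\dim V=\binom mr$. For $g\in GL_m(\F_2)$ and $v\in V$, put $\pi_g(v)=(v\circ g)_r$. Composition with $g$ preserves the degree, so $\pi_g$ is an invertible linear map of $V$.

\begin{lemma}\label{symmetry}
The maps $\pi_g$ and the pair $(S,A)=(Z_r,Z_{>r})$ satisfy the hypotheses of Theorem \ref{doubling}.
\end{lemma}

\begin{proof}
The function $W=Z\circ g$ has the same law as $Z$, because $g$ permutes the points of $\F_2^m$. Since composition with $g$ preserves the degree, $W_{>r}$ and $Z_{>r}$ determine each other, and $W_r$ differs from $\pi_g(Z_r)$ by a function of $Z_{>r}$. Therefore
\begin{align*}
H(Z_r\bmod\pi_gG\mid Z_{>r})&=H(W_r\bmod\pi_gG\mid W_{>r})\\
&=H(\pi_g(Z_r)\bmod\pi_gG\mid Z_{>r})=H(Z_r\bmod G\mid Z_{>r}).
\end{align*}

Now let $G\ne\{0\}$ be invariant under every $\pi_g$. For $i\ne j$ let $E_{ij}=\pi_g-\mathrm{id}$, where $g$ substitutes $x_i+x_j$ for $x_i$. Then $E_{ij}G\subseteq G$. The map $E_{ij}$ sends $x_J$ to $x_{J\cup\{j\}\setminus\{i\}}$ if $i\in J$ and $j\notin J$, and to $0$ otherwise. So $E_{ji}E_{ij}$ fixes $x_J$ in the first case and kills it in the second. Choose an element of $G$ in which some monomial $x_I$ occurs. Applying $E_{ji}E_{ij}$ for all $i\in I$ and $j\notin I$ removes every other monomial, so $x_I\in G$. Permuting the variables shows that $G=V$.
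\end{proof}

\subsubsection{From doubling to polarization}

The noise on $\F_2^{m+1}$ can be written as $\widetilde Z=Z+x_{m+1}(Z+Z')$, where its restrictions $Z,Z'$ to $x_{m+1}=0,1$ are independent noises on $\F_2^m$. Hence $\widetilde Z_{>r}$ is equivalent to $(Z_{>r},Z'_{>r},Z_r+Z'_r)$. By \eqref{compact}, Lemma \ref{symmetry} and Theorem \ref{doubling},
\begin{align*}
a_{m+1,r}&=2H(Z)-2H(Z_{>r})-H(Z_r+Z'_r\mid Z_{>r},Z'_{>r})\\
&\le2a_{m,r}-f_{m,r}-\frac1{10}\min\left(f_{m,r},\,\binom mr-f_{m,r}\right).
\end{align*}
Since $a_{m,r}-f_{m,r}=a_{m,r-1}$, this proves part (1).\qed

\subsection{Proof of Theorem \ref{main} (2) and (3): a vote over subspaces}\label{vote}

We estimate the bit at the origin from each subspace of a fixed dimension $\ell$, and take a majority. No estimate looks at the origin itself, and any other point is seen by a fraction at most $2^{\ell-m}$ of them. The vote then concentrates as if it had $2^{m-\ell}$ independent voters.

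\subsubsection{A weak estimator}

\begin{lemma}[after \cite{camellia}]\label{weak}
Suppose that $R(\ell,r)\le1-H(\delta)-\eta$ with $\eta>0$. Then there is a map $\phi$ from words on $\F_2^\ell$ to $\{-1,0,1\}$ such that:
\begin{enumerate}
\item[(a)] $\phi(y)$ does not depend on $y(0)$;
\item[(b)] $\phi(c+y)=(-1)^{c(0)}\phi(y)$ for all $c\in RM(\ell,r)$ and all $y$;
\item[(c)] $\E\,\phi(Z)\ge\eta$, where $Z$ is the noise on $\F_2^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be uniform on $RM(\ell,r)$ and $Y=X+Z$. Write $y^*$ for the restriction of $y$ to the nonzero points, and set
\[
\phi(y)=\mathrm{sign}\big(\pp(X(0)=0,\,Y^*=y^*)-\pp(X(0)=1,\,Y^*=y^*)\big),
\]
with $\mathrm{sign}(0)=0$. Then (a) is clear, and (b) holds because $(X+c,Y+c)$ has the same law as $(X,Y)$.

By translation invariance and the chain rule,
\[
2^\ell H(Y(0)\mid Y^*)\le H(Y)\le H(X)+H(Z)\le2^\ell(1-\eta).
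\]
As $Z(0)$ is independent of $(X(0),Y^*)$, it follows that
\[
H(X(0)\mid Y^*)=H(Y(0)\mid Y^*,Z(0))\le1-\eta.
\]
Put $q=\pp(X(0)=1\mid Y^*)$. Using (b) and $H(q)\ge2\min(q,1-q)$, we get
\[
\E\,\phi(Z)=\E\big[(-1)^{X(0)}\phi(Y)\big]=\E\,|1-2q|\ge1-\E\,H(q)\ge\eta.\qedhere
\]
\end{proof}

\subsubsection{A tail bound for overlapping votes}

\begin{lemma}[after \cite{GLSS}]\label{tail}
Let $\mu$ be a product distribution on $\F_2^n$ and let $\eta,\rho>0$. Let $L$ be a random index with finitely many values. For each value of $L$, let $\psi_L:\F_2^n\to[-1,1]$ depend only on the coordinates in a set $J_L$ and satisfy $\E_\mu\psi_L\ge\eta$. If $\pp_L(i\in J_L)\le\rho$ for every coordinate $i$, then
\[
\mu\{z:\E_L\psi_L(z)\le0\}\le\exp\left(-\frac{\eta^2}{2\rho}\right).
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the probability on the left, which we may assume positive, and let $\nu$ be $\mu$ conditioned on this event. Write $\KL$ for relative entropy in natural units. By the chain rule,
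\[
\ln\frac1\beta=\KL(\nu\,\|\,\mu)=\sum_i\kappa_i,\qquad \kappa_i:=\E_\nu\,\KL\big(\nu(z_i\mid z_1,\dots,z_{i-1})\,\|\,\mu_i\big)\ge0.
\]
By convexity of $\KL$, conditioning on only some of $z_1,\dots,z_{i-1}$ cannot increase the $i$-th term. So the marginals on any set $J$ satisfy $\KL(\nu_J\,\|\,\mu_J)\le\sum_{i\in J}\kappa_i$. The inequalities of Pinsker and Jensen now give
\[
\eta\le\E_L\big[\E_\mu\psi_L-\E_\nu\psi_L\big]\le\E_L\Big(2\sum_{i\in J_L}\kappa_i\Big)^{1/2}\le\Big(2\rho\ln\frac1\beta\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsubsection{From the vote to the bit-error probability}

Let $k=\lfloor\gamma\sqrt m/2\rfloor$ and $\ell=m-k$. Pascal's rule and the standard bound $\binom{j-1}r\le2^{j-1}/\sqrt j$ show that, for $j\ge1$,
\[
R(j-1,r)-R(j,r)=2^{-j}\binom{j-1}r\le\frac1{2\sqrt j}\le\sqrt j-\sqrt{j-1}.
\]
Summing gives $R(\ell,r)-R(m,r)\le\sqrt m-\sqrt\ell\le k/\sqrt m\le\gamma/2$. So Lemma \ref{weak} applies with $\eta=\gamma/2$ and provides a map $\phi$.

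Let $X$ be uniform on $RM(m,r)$ and $Y=X+Z$. Let $L:\F_2^\ell\to\F_2^m$ be a uniformly random injective linear map. The word $X\circ L$ belongs to $RM(\ell,r)$ and takes the value $X(0)$ at the origin. Hence, by (b),
\[
\E_L\,\phi(Y\circ L)=(-1)^{X(0)}\,\E_L\,\phi(Z\circ L).
\]
The left side is a function of $Y$, and its sign reveals $X(0)$ unless $\E_L\,\phi(Z\circ L)\le0$.

We apply Lemma \ref{tail} to $\psi_L(z)=\phi(z\circ L)$. Since $L$ is injective, $Z\circ L$ is distributed as the noise on $\F_2^\ell$, so $\psi_L(Z)$ has mean at least $\gamma/2$ by (c). By (a), $\psi_L$ depends only on the nonzero points in the image of $L$. A given nonzero point lies in this image with probability $(2^\ell-1)/(2^m-1)\le2^{-k}$. All bits have the same error probability, so
\[
\Pbit\le\exp\left(-\frac{\gamma^2}8\,2^k\right)\le\exp\left(-\frac{\gamma^2}{16}\,2^{\gamma\sqrt m/2}\right).
\]
This is part (3).

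\subsubsection{From the bit-error probability to the entropy bound}

By \eqref{equivocation}, Fano's inequality and the bound $H(t)\le2\sqrt t$,
\[
a_{m,r}=H(X\mid Y)\le\sum_{x\in\F_2^m}H(X(x)\mid Y)\le2^mH(\Pbit)\le2^{m+1}\sqrt{\Pbit}.
\]
So part (2) follows from part (3), and Theorem \ref{main} is proved.\qed

\section{Strong capacity result}

The bound of part (3) is much smaller than the inverse of the blocklength. We therefore also recover the theorem of Abbe and Sandon \cite{AS} for the binary symmetric channel.

\begin{corollary}
If $\limsup_{m\to\infty}R(m,r_m)<1-H(\delta)$, then the codes $RM(m,r_m)$ satisfy $\Pblock\le\exp(-2^{\Omega(\sqrt m)})$.
\end{corollary}

\begin{proof}
Decoding each bit separately and taking a union bound gives $\Pblock\le2^m\Pbit$. Now apply Theorem \ref{main} (3).
\end{proof}

The proofs of strong capacity in \cite{AS,PR} first reach $\Pbit\le2^{-\Omega(\sqrt m\log m)}$, and then pass from bits to blocks by list decoding and weight enumerator estimates. The proof above needs only Section \ref{vote}. It does not go through layer polarization, so it leaves aside the question, raised in \cite{ASSV}, of deriving strong capacity by that method.

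\end{document}
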